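\documentclass[11pt,oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ld}{\mathrm{L}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ve}{\varepsilon}

\title{Large $N$ limit of Wilson loops in a disc of a compact surface:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dahlqvist and Lemoine. On a closed orientable surface of genus $g\ge1$, and for every series of classical groups, the Yang--Mills Wilson loop of a rectifiable loop contained in a disc converges in probability to the planar master field. We also recover the uniformity of this convergence in the areas of the faces of a map. One inequality for Casimir numbers, common to all series, replaces the asymptotic analysis of partition functions, and general loops are reached by an approximation at fixed $N$.
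\end{abstract}

\section{Introduction}

The two-dimensional Yang--Mills measure attaches a random element of a compact matrix group to each loop of a surface. The normalised trace of this element is called a Wilson loop. This note concerns its limit when the size $N$ of the group tends to infinity.

The existence of a deterministic limit, the master field, was conjectured by Singer \cite{Sin}. It was proved for the plane in \cite{Xu,AS,Lev} and for the sphere in \cite{DN}. In genus $g\ge1$, Hall \cite{Hal} reduced the case of loops contained in a disc to that of powers of simple loops, and conjectured that these converge. Dahlqvist and Lemoine \cite{DL} proved the convergence for all loops in a disc and all classical groups, and identified the limit with the planar master field. Their theorem is an ingredient in the later treatment of arbitrary loops, on the torus \cite{DL2} and in higher genus \cite{Dah}. Another approach to contractible simple loops, for unitary groups, is given in \cite{Lem2}.

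We reprove the main result of \cite{DL}, Theorem \ref{thm:cont} below, together with its discrete version, Theorem \ref{thm:disc}. The starting point is due to Dahlqvist and Lemoine: inside a disc, the measure has a density with respect to the planar one, and this density is at most a ratio of partition functions. The three steps that follow are simplified.

\begin{enumerate}
\item In \cite{DL}, the ratio is controlled by computing the limit of the partition function. This takes separate arguments for $g=1$ and $g\ge2$ and for the different series, and relies on \cite{GLM,Lem}. The later estimates of \cite{LM1,LM2} use a parametrisation of highest weights by partitions, adapted to each series. Here we only bound the partition function, and a few lines do so for all series and genera. We discard from the Casimir number every root except the $e_i-e_j$, which leaves a product of geometric series.
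\item For loops that reach the boundary of the disc, \cite{DL} sketches how to adapt a continuity estimate of \cite{CDG} that is uniform in $N$. We need no such estimate. Our comparison with the plane is an inequality whose constant does not depend on the loop, so it passes from polygons to all loops at fixed $N$.
\item Uniformity in the areas is obtained in \cite{DL} by refining the map and displacing edges one at a time. We round all areas down to a finite grid in one step. As in \cite{DL}, the error is controlled by a second use of the density bound.
\end{enumerate}

The boundedness in the first step is not new, since it follows from \cite{Lem,DL}, and its proof has precedents. Estimating sums over highest weights through their successive differences is a standard device; see \cite{GLM,Mel}, and \cite{Zhao} for a product of the same shape as ours. The reduction to the roots $e_i-e_j$ is applied to dimensions in \cite{DL}. The Gaussian sum coming from the centre of $\U(N)$ appears in \cite{Lem,LM1,Dah}.

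We use no result of \cite{DL}. We take as known the construction of the measure, the planar theory, which is needed to define the limit, and textbook representation theory. The other results of \cite{DL}, on the value of the limiting partition function and on non-contractible loops, are not addressed.

Section \ref{sec:setup} states these inputs and the two theorems. Section \ref{sec:PF} bounds the partition functions, and Section \ref{sec:proof} proves the theorems.

\section{Setup and statement of results}\label{sec:setup}

\subsection{Heat kernel on classical groups}

Let $G$ be one of $\U(N)$, $\SU(N)$, $\SO(N)$, $\Sp(N)$, with $N\ge3$. Its elements are unitary matrices of size $n$, where $n=2N$ for $\Sp(N)$ and $n=N$ otherwise. We write $\tr=\frac1n\Tr$. The Lie algebra carries the inner product $n\Tr(X^*Y)$ for $\U(N)$ and $\SU(N)$, and $\frac n2\Tr(X^*Y)$ for $\SO(N)$ and $\Sp(N)$.\footnote{This normalisation gives the Casimir numbers listed in \cite{DL}. Multiplying the inner product by a constant only rescales all areas.}

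Let $dx$ be the Haar probability measure and $(p_t)_{t>0}$ the heat kernel of $\frac12\Delta$. By convention, $p_0(x)dx$ is the Dirac mass at $1$. For $t\in[0,\infty)^k$ we set
\[
|t|=t_1+\dots+t_k\qquad\text{and}\qquad \mu_t(dx)=\prod_{i=1}^kp_{t_i}(x_i)\,dx_i .
\]

\subsection{Yang--Mills measure and holonomy field}

Throughout, $\Sigma$ is a closed, connected, orientable Riemannian surface of genus $g\ge1$ and area $T$. For a subset $V$ of $\Sigma$ or of $\R^2$, we denote by $\Ld(V)$ the set of loops of finite length in $V$.

A \emph{map} $M$ is a finite graph embedded in $\Sigma$ whose faces are open discs. Let $\Delta_M(T)$ be the set of families $a=(a_F)$ of positive numbers, indexed by the faces, with sum $T$. The discrete Yang--Mills measure $\YM_{M,a}$ gives each edge a variable in $G$, with joint density
\begin{equation}\label{eq:DS}
\frac1Z\prod_Fp_{a_F}(h_{\partial F})
\end{equation}
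with respect to the Haar measure \cite{Dri,Sen}. Here $Z$ is a normalising constant, and the holonomy $h_\gamma$ of a path $\gamma$ is the ordered product of its edge variables. The Wilson loop of a loop $\ell$ is $W_\ell=\tr(h_\ell)$.

By \cite{Lev2}, there are measures $\YM_\Sigma$ and $\YM_{\R^2}$ under which every path of finite length has a random holonomy, multiplicative under concatenation, with the following properties.
\begin{itemize}
\item[(Y1)] The edge variables of a map on $\Sigma$ with edges of finite length have density \eqref{eq:DS}, where $a_F$ is the area of $F$. The same holds for a finite connected graph in $\R^2$, with the product taken over the bounded faces and $Z=1$.
\item[(Y2)] Fix $N$. If loops $\ell_m$ converge uniformly to a loop $\ell$, and their lengths converge to that of $\ell$, then $W_{\ell_m}\to W_\ell$ in distribution.\footnote{In \cite{Lev2} the loops share their base point. One reduces to that case by conjugating $\ell_m$ by a short geodesic, which does not change $W_{\ell_m}$.}
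\end{itemize}
Expectations under $\YM_{M,a}$, $\YM_\Sigma$ and $\YM_{\R^2}$ are written $\E_{M,a}$, $\E_\Sigma$ and $\E_{\R^2}$.

\subsection{The planar master field}

We need two facts from \cite{Lev}. The first is the existence of lasso bases.

\begin{prop}[\cite{Lev}]\label{prop:lasso}
Let $\Gamma$ be a finite connected planar graph with a base vertex and $k$ bounded faces. One can number these faces $F_1,\dots,F_k$ and choose based loops, called lassos, whose holonomies $x=(x_1,\dots,x_k)$ have the following properties.
\begin{enumerate}
\item The holonomy of each based loop of $\Gamma$ is a fixed word $w(x)$ in the $x_i^{\pm1}$.
\item The holonomy along the boundary of the unbounded face is conjugate to $(x_1\cdots x_k)^{\pm1}$.
\item If the edge variables have density $\prod_ip_{t_i}(h_{\partial F_i})$, then $x$ has law $\mu_t$.
\end{enumerate}
\end{prop}

\begin{thm}[\cite{Lev}, see also \cite{Xu,AS}]\label{thm:plane}
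For every $\ell\in\Ld(\R^2)$, every word $w$ and every $t\in[0,\infty)^k$, there are constants $\Phi(\ell)$ and $\phi_w(t)$ such that, along each series of groups,
\[
\E_{\R^2}|W_\ell-\Phi(\ell)|\to0\quad\text{and}\quad\int|\tr\,w-\phi_w(t)|\,d\mu_t\to0\qquad\text{as }N\to\infty.
\]
\end{thm}

The function $\Phi$ is the planar master field. If $\ell$ is a loop of a planar graph, with word $w$ and face areas $t$, then $\Phi(\ell)=\phi_w(t)$.

\begin{rmk}
The groups considered in \cite{Lev} are $\U(N)$, $\SO(N)$ and $\Sp(N)$. To deduce the case of $\SU(N)$, multiply each $x_j$ by $e^{i\xi_j/N}$, where the $\xi_j$ are independent centred Gaussian variables of variance $t_j$. This turns the measure $\mu_t$ of $\SU(N)$ into that of $\U(N)$. It changes $\tr\,w$ by at most $|\xi|/N$, where $\xi$ is a centred Gaussian variable whose variance does not depend on $N$. For a polygonal loop this variance is the integral of the squared winding number, which is at most the squared length \cite{BP}. Hence, for any constant $c$, the values of $\E_{\R^2}|W_\ell-c|$ for the two groups differ by at most $\mathrm{length}(\ell)/N$. This extends to all loops by (Y2).
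\end{rmk}

\subsection{Main results}

Let $\ell$ be a loop of a map $M$, contained in an open topological disc of $\Sigma$. Identify this disc with the plane. The edges of $\ell$ then form a connected planar graph $\Gamma$, and $\ell$ has a word $w$ in a lasso basis of $\Gamma$. Each bounded face of $\Gamma$ is made of faces of $M$, so every $a\in\Delta_M(T)$ determines a vector $t(a)$ of face areas for $\Gamma$, with $|t(a)|<T$. The number $\phi_w(t(a))$ is the planar master field of the loop $\ell$, redrawn in $\R^2$ with the same areas.

\begin{thm}[{\cite[Thm.~2.14]{DL}}]\label{thm:disc}
In this setting, along each series of groups,
\[
\sup_{a\in\Delta_M(T)}\E_{M,a}\big|W_\ell-\phi_w(t(a))\big|\to0\qquad\text{as }N\to\infty.
\]
\end{thm}

The continuous statement comes with an explicit constant. For $u>0$, let
\begin{equation}\label{eq:K}
K(u)=\Big(1+\sqrt{6\pi/u}\Big)\prod_{j\ge1}\big(1-e^{-uj/12}\big)^{-2}.
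\end{equation}
This function is finite and decreasing, and it depends neither on $G$ nor on $g$.

\begin{thm}[{\cite[Thm.~2.16]{DL}}]\label{thm:cont}
Let $D$ be an open Euclidean disc of area $|D|<T$, and let $\psi$ be an area-preserving diffeomorphism from $D$ onto an open subset of $\Sigma$. For every $\ell\in\Ld(D)$,
\begin{equation}\label{eq:main}
\E_\Sigma|W_{\psi(\ell)}-\Phi(\ell)|\le K(T-|D|)\;\E_{\R^2}|W_\ell-\Phi(\ell)|.
\end{equation}
In particular, along each series of groups, $W_{\psi(\ell)}\to\Phi(\ell)$ in probability under $\YM_\Sigma$ as $N\to\infty$. If $\psi$ extends continuously to $\overline D$ with piecewise continuous derivatives, the same holds for every $\ell\in\Ld(\overline D)$.
\end{thm}

Since $d\psi$ is continuous in $D$, the last hypothesis concerns only the boundary. We use it in the following form: $d\psi$ is bounded, and has a limit at each point of $\partial D$ outside a set $S$ which is finite, or merely of zero length. The extension need not be injective.

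\section{A bound on partition functions}\label{sec:PF}

The partition function of a surface of genus $g$ and area $u>0$, with one boundary component of holonomy $x\in G$, is
\begin{equation}\label{eq:Zdef}
Z_u(x)=\int_{G^{2g}}p_u\big(x[A_1,B_1]\cdots[A_g,B_g]\big)\prod_{j=1}^gdA_j\,dB_j\ \ge 0.
\end{equation}

\begin{thm}\label{thm:PF}
For every $u>0$ and $x\in G$, we have $Z_u(x)\le K(u)$ and $Z_u(1)\ge1$.
\end{thm}

\subsection{Expansion in characters}

An irreducible representation $\pi_\lambda$ of $G$ has a dimension $d_\lambda$, a character $\chi_\lambda$ and a Casimir number $c_\lambda$, defined by $\Delta\chi_\lambda=-c_\lambda\chi_\lambda$. Recall that
\[
p_u=\sum_\lambda d_\lambda e^{-uc_\lambda/2}\chi_\lambda\qquad\text{and}\qquad\int\pi_\lambda(z)p_u(z)\,dz=e^{-uc_\lambda/2}I,
\]
where the series converges uniformly. Schur's lemma and the orthogonality relations give
\[
\iint\pi_\lambda(ABA^{-1}B^{-1})\,dA\,dB=\int\frac{\chi_\lambda(B)}{d_\lambda}\pi_\lambda(B^{-1})\,dB=d_\lambda^{-2}I .
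\]
Substituting in \eqref{eq:Zdef}, we obtain the classical formula
\begin{equation}\label{eq:Zchar}
Z_u(x)=\sum_\lambda d_\lambda^{1-2g}e^{-uc_\lambda/2}\chi_\lambda(x).
\end{equation}
Thus $Z_u$ is central and, being real, invariant under inversion. Moreover, for $\tau\ge0$ and $x,y\in G$,
\begin{equation}\label{eq:semi}
\int Z_u(xzy)\,p_\tau(z)\,dz=Z_{u+\tau}(xy).
\end{equation}

\subsection{Proof of the bound}

Let $r=\lfloor N/2\rfloor$ for $\SO(N)$ and $r=N$ otherwise, so that $n\le3r$. We use the following facts, common to the four series \cite{BtD}.
\begin{itemize}
\item An irreducible representation is determined by its highest weight, a vector $\lambda\in\R^r$ with $\lambda_1\ge\dots\ge\lambda_r$. Its entries are integers, except for $\SU(N)$, where they have integer differences and sum zero.
\item The vectors $e_i-e_j$, for $i<j$, are among the positive roots, and $(\lambda,\alpha)\ge0$ for every positive root $\alpha$. Here $(\cdot,\cdot)$ is the standard inner product of $\R^r$.
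\item With our normalisation, $nc_\lambda=(\lambda,\lambda)+\sum_{\alpha>0}(\lambda,\alpha)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:PF}]
At $x=1$ all terms of \eqref{eq:Zchar} are positive, and the trivial representation contributes $1$. Hence $Z_u(1)\ge1$. Since $|\chi_\lambda|\le d_\lambda$ and $g\ge1$, we also have $Z_u(x)\le\sum_\lambda e^{-uc_\lambda/2}$.

Let $\bar\lambda$ be the mean of the entries of $\lambda$, and let $m_q=\lambda_q-\lambda_{q+1}\in\Z_{\ge0}$ for $1\le q<r$. Keeping only the roots $e_i-e_j$ gives
\[
nc_\lambda\ge r\bar\lambda^2+\sum_{i<j}(\lambda_i-\lambda_j)=r\bar\lambda^2+\sum_{q=1}^{r-1}q(r-q)\,m_q .
\]
As $q(r-q)\ge\frac r2\min(q,r-q)$ and $n\le3r$, it follows that
\[
c_\lambda\ge\frac{\bar\lambda^2}3+\frac16\sum_{q=1}^{r-1}\min(q,r-q)\,m_q .
\]
The weight $\lambda$ is determined by $\bar\lambda$ and the $m_q$. When the $m_q$ are fixed, $\bar\lambda$ stays in a translate of $\Z$. The sum of $e^{-u\bar\lambda^2/6}$ over such a translate is at most the maximum of this unimodal function plus its integral, that is, $1+\sqrt{6\pi/u}$. Summing next over each $m_q$, we find
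\[
\sum_\lambda e^{-uc_\lambda/2}\le\Big(1+\sqrt{6\pi/u}\Big)\prod_{q=1}^{r-1}\big(1-e^{-u\min(q,r-q)/12}\big)^{-1}.
\]
Each positive integer occurs at most twice as $\min(q,r-q)$, so the right-hand side is at most $K(u)$.
\end{proof}

\section{Proof of the convergence of Wilson loops}\label{sec:proof}

\subsection{Graphs in a disc}

The next lemma is the absolute continuity relation of \cite[Lem.~4.1]{DL}, written in a lasso basis. Both theorems follow from it, independently of each other.

\begin{lem}\label{lem:dens}
Let $\Gamma$ be a finite connected graph with piecewise smooth edges, contained in an open topological disc of $\Sigma$ and viewed as a planar graph. Let $t_1,\dots,t_k$ be the areas of its bounded faces, and set $u=T-|t|>0$. Under $\YM_\Sigma$, the holonomies of the lassos of $\Gamma$ have law
\begin{equation}\label{eq:dens}
\frac{Z_u(x_1\cdots x_k)}{Z_T(1)}\,\mu_t(dx)\ \le\ K(u)\,\mu_t(dx).
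\end{equation}
\end{lem}

\begin{proof}
Apart from the bounded faces $F_1,\dots,F_k$, the set $\Sigma\setminus\Gamma$ has one component. It has area $u$ and genus $g$, and its only boundary curve is the boundary $\partial$ of the unbounded face of $\Gamma$. Cut it into a polygon along $2g$ standard loops based at a vertex of $\partial$. This completes $\Gamma$ into a map. By (Y1), with suitable names for the $2g$ new variables, the edge variables have density
\[
\frac1Z\,p_u\big(h_\partial[A_1,B_1]\cdots[A_g,B_g]\big)\prod_{i=1}^kp_{t_i}(h_{\partial F_i}).
\]
Integrating out the $A_j$ and $B_j$ leaves $Z_u(h_\partial)/Z$ times the planar density. By Proposition \ref{prop:lasso}, the lasso holonomies therefore have law $Z^{-1}Z_u(x_1\cdots x_k)\mu_t(dx)$. This measure has mass $1$, so $Z=Z_T(1)$ by \eqref{eq:semi}. The inequality follows from Theorem \ref{thm:PF}.
\end{proof}

\subsection{Loops of a map}

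For a fixed area vector, Lemma \ref{lem:dens} and Theorem \ref{thm:plane} already give the convergence. Uniformity requires an argument, because $K(u)\to\infty$ as $u\to0$. We split each lasso holonomy into two factors and apply the density bound to each family of factors separately.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Draw $M$ with piecewise smooth edges. Given $a$, choose a metric on $\Sigma$ for which its faces have areas $a$. By (Y1), Lemma \ref{lem:dens} then applies under $\YM_{M,a}$, with $t=t(a)$ and $u=T-|t|$. We may assume $k\ge1$, since otherwise $W_\ell=1$.

Fix $0<\ve<T/(2k)$ and write $t=s+\tau$, where $s_i=\ve\lfloor t_i/\ve\rfloor$. Then $0\le\tau_i<\ve$ and $|\tau|\le T/2$. On pairs $(y,z)\in G^k\times G^k$, consider the measures
\[
P=\mu_s\otimes\mu_\tau\qquad\text{and}\qquad Q=\frac{Z_u(y_1z_1\cdots y_kz_k)}{Z_T(1)}\,P .
\]
The family $yz=(y_iz_i)_i$ has law $\mu_t$ under $P$, so it has law \eqref{eq:dens} under $Q$. In particular, $\tr\,w(yz)$ is distributed under $Q$ as $W_\ell$. By \eqref{eq:semi} and Theorem \ref{thm:PF}, the laws of $y$ and of $z$ under $Q$ are
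\begin{equation}\label{eq:marg}
\frac{Z_{T-|s|}(y_1\cdots y_k)}{Z_T(1)}\,\mu_s\le K(T-|s|)\,\mu_s
\quad\text{and}\quad
\frac{Z_{T-|\tau|}(z_1\cdots z_k)}{Z_T(1)}\,\mu_\tau\le K(T/2)\,\mu_\tau .
\end{equation}

The norm $\|X\|=\tr(XX^*)^{1/2}$ dominates $|\tr X|$ and is invariant under multiplication by unitary matrices. Let $|w|$ be the number of letters of $w$. Replacing them one at a time gives
\begin{equation}\label{eq:lip}
|\tr\,w(yz)-\tr\,w(y)|\le\delta(z):=|w|\sum_{i=1}^k\|z_i-1\| .
\end{equation}
The defining representation of $G$ has a Casimir number $c\le2$.\footnote{It equals $1$, $1-N^{-2}$, $1-N^{-1}$ and $1+(2N)^{-1}$ for $\U(N)$, $\SU(N)$, $\SO(N)$ and $\Sp(N)$ respectively.} Hence $\int\|z_i-1\|^2d\mu_\tau=2(1-e^{-c\tau_i/2})\le2\ve$, and
\[
\int\delta\,d\mu_\tau\le\eta:=k|w|\sqrt{2\ve}.
\]
Integrating \eqref{eq:lip} against $P$ and letting $N\to\infty$ yields $|\phi_w(t)-\phi_w(s)|\le\eta$. Integrating it against $Q$ and using \eqref{eq:marg} then yields, for every $N$,
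\[
\E_{M,a}|W_\ell-\phi_w(t)|\le\big(K(T/2)+1\big)\eta+K(T-|s|)\int|\tr\,w-\phi_w(s)|\,d\mu_s .
\]
As $a$ varies, $s$ takes finitely many values, all with $|s|<T$. By Theorem \ref{thm:plane}, the last term thus tends to $0$ uniformly in $a$ as $N\to\infty$. Letting $\ve\to0$ completes the proof.
\end{proof}

\subsection{Loops of finite length}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Centre $D$ at the origin. A loop of $D$ lies in a smaller closed disc, on which $\psi$ is $C^1$. Since $K$ is decreasing, it is enough to treat the last assertion of the theorem. We fix $N$ and $c\in\C$, and show that every $\ell\in\Ld(\overline D)$ satisfies
\begin{equation}\label{eq:comp}
\E_\Sigma|W_{\psi(\ell)}-c|\le K(T-|D|)\;\E_{\R^2}|W_\ell-c| .
\end{equation}

Suppose first that $\ell$ is a polygonal loop in the open disc $D$. It traces a finite connected graph $\Gamma$ whose bounded faces lie in $D$. Their areas are preserved by $\psi$ and sum to at most $|D|$. So \eqref{eq:comp} follows from Lemma \ref{lem:dens}, applied to $\psi(\Gamma)$, and from Proposition \ref{prop:lasso}.

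In general, give $\ell$ a Lipschitz parametrisation by $[0,1]$. Let $\ell_m$ be its piecewise affine interpolation at the times $j/m$, multiplied by $1-1/m$. These are polygonal loops in $D$ that converge uniformly to $\ell$. Their velocities are uniformly bounded and converge almost everywhere to $\dot\ell$, so their lengths converge to that of $\ell$.

The loops $\psi(\ell_m)$ converge uniformly to $\psi(\ell)$, and their velocities $d\psi(\ell_m)\dot\ell_m$ are uniformly bounded. These velocities also converge almost everywhere. Indeed, outside $\ell^{-1}(S)$ the factor $d\psi(\ell_m)$ converges, while $\dot\ell=0$ almost everywhere on $\ell^{-1}(S)$ because $S$ has zero length. By dominated convergence in local charts, their limit is the velocity of $\psi(\ell)$, and the lengths of $\psi(\ell_m)$ converge to that of $\psi(\ell)$.

Wilson loops are bounded by $1$, so (Y2) allows us to let $m\to\infty$ on both sides of \eqref{eq:comp} written for $\ell_m$. This proves \eqref{eq:comp} for $\ell$. Taking $c=\Phi(\ell)$ gives \eqref{eq:main}, whose right-hand side tends to $0$ as $N\to\infty$ by Theorem \ref{thm:plane}.
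\end{proof}

\end{document}
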